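# The Gilmer–Koucký–Saks game has constant cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Gilmer–Koucký–Saks game, Alice fills an $n$-bit array in an order that an adversary reveals one position at a time. The adversary writes the last bit. Bob sees only the finished array and must list a set of positions containing the last one. Gilmer, Koucký and Saks asked whether the list must have size $n^{\Omega(1)}$, and Drucker conjectured that it must. The best previous upper bound was $O(n^{0.4693})$. We show that a list of constant size suffices. The proof adapts the exchange between errors and memory that Folkertsma, Mertz, Speelman and Tupker used for lossy catalytic computation.

## 1. The problem and the results

An adversary chooses an ordering $\sigma_1,\dots,\sigma_n$ of $[n]$. For $t=1,\dots,n-1$, Alice learns $\sigma_t$ and irrevocably writes a bit in position $\sigma_t$. The adversary then writes a bit in position $\sigma_n$. Bob sees the resulting word and outputs a set that must contain $\sigma_n$.

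Alice and Bob use deterministic strategies agreed in advance, with no computational restrictions. The *cost* of a protocol is the largest size of Bob's output, and $C(n)$ is the minimum cost.

The game was introduced by Gilmer, Koucký and Saks [GKS] and independently by Drucker [D]. Its main open problem is the following.

> **Question 1 of [GKS].** Is there a $\delta>0$ such that $C(n)=\Omega(n^\delta)$?

Drucker conjectured that the answer is yes. A positive answer would imply the Sensitivity Conjecture, because every Boolean function $g$ has sensitivity at least $C(\deg g)$ [GKS]. Huang [H] later proved the Sensitivity Conjecture by another method, which gives no lower bound on $C(n)$.

To our knowledge, the previous upper bounds are as follows.

| Upper bound on $C(n)$ | Source |
|---|---|
| $O(\sqrt n)$ | Gilmer, Koucký and Saks [GKS] |
| $O(n^{0.4732})$ | Szegedy [S] |
| $O(n^{0.4696})$ | Ingram [I] |
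| $O(n^{0.4693})$ | Petrenko [P] |

Monotone protocols have cost at least $\lfloor\sqrt n\rfloor$ [GKS]. Szegedy [S] determined $C(n)$ for $n\le 9$; in particular, $C(5)=3$.

We answer the question negatively and determine the order of growth of $C(n)$. Throughout, $K=2^{184}$.

**Theorem 1.** $C(n)\le K$ for every $n$.

We prove a stronger statement. An *online writer* is a map $\sigma\mapsto w(\sigma)\in\{0,1\}^n$ in which the bit at position $\sigma_t$ depends only on $\sigma_1,\dots,\sigma_t$, for every $t\le n$.

**Theorem 2.** For every $n$ there is an online writer $w$ with the following property. For every $k\in[n]$ there are sets $J_k(\sigma)\subseteq[n]$ and a decoder $\mathrm{Dec}_k$ such that, for every ordering $\sigma$:

1. $J_k(\sigma)$ contains the last $k$ positions of $\sigma$, and $|J_k(\sigma)|\le Kk$.
2. $J_k(\sigma)$ depends only on $\sigma_1,\dots,\sigma_{n-k}$.
3. Given any word within Hamming distance $k$ of $w(\sigma)$, the decoder $\mathrm{Dec}_k$ outputs $J_k(\sigma)$ and the restriction of $w(\sigma)$ to $[n]\setminus J_k(\sigma)$.

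One writer serves all $k$, and the errors may occur anywhere. The list size is optimal up to the constant $K$.

Theorem 1 is the case $k=1$: if Alice follows $w$, then Bob's word is within distance one of $w(\sigma)$. Section 6 uses Theorem 2 to settle two further questions from [GKS] and [S].

## 2. The idea

Folkertsma, Mertz, Speelman and Tupker [FMST] show that $e$ errors on a full memory of length $c$ are interchangeable with $\Theta(e\log c)$ bits of clean memory. In one direction, a syndrome of that length repairs the errors. In the other, a few deliberate flips write any desired value into a syndrome of the full memory.

We use the two directions together. Alice has no clean memory, so she uses a few deliberate choices to write the information that will repair her own later changes.

We start from the AND–OR protocol of [GKS]. Divide the positions into cells of constant size, and mark the last arrivals in each cell by flipping them. The last position overall is marked, and marked positions are a small fraction of all positions. We would like to repeat the process on the marked positions. The difficulty is that each new round of flips erases some of the earlier marks.

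We treat these later flips as errors. Alice pauses while a small fraction of the cells still have no marks. In such a cell she can change the planned *number* of marks. She makes these choices so that her whole plan is a codeword of an error-correcting code. Bob can then recover the plan and move on to the next round.

Some cells have too few unwritten positions to offer a choice between two positive numbers of marks. For these, Alice may choose zero marks. Cells with zero marks are shrunk by a constant factor $q$ and merged $q$ at a time. This keeps the cell size fixed, and it means that later flips disturb few of them.

A round has about $qs$ binary choices, where $s$ measures its size. All later rounds together cause $O(s)$ errors in it, each costing $O(\log q)$ bits to repair. For a large constant $q$ the choices pay for the errors, so no parameter deteriorates from round to round.

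Codes were already used for this game in [GKS, S, I, P]. The new step is this recursion with no accumulated loss.

## 3. A coding lemma

Let $\Sigma$ be a finite alphabet. An *$f$-box* in $\Sigma^m$ is a product of $m$ subsets of $\Sigma$, of which exactly $f$ have size two and the rest have size one.

The next lemma combines writing a value by a few choices with protecting the whole word against errors. It is a version of coding for memories with defects and errors [KT, T]. We prove the form we need.

**Lemma 3.** Let $m,e,f,M$ be positive integers with $f\le m$. Let $V$ be the size of a Hamming ball of radius $2e$ in $\Sigma^m$. Suppose that
$$2^f>MV^3\ln\!\big(M|\Sigma|^{2m}\big).\tag{1}$$
Then there are a code $\Gamma\subseteq\Sigma^m$ and a map $\mathrm{mem}:\Gamma\to[M]$ such that:

- distinct words of $\Gamma$ have distance greater than $2e$;
- for every $f$-box and every $\mu\in[M]$, the box contains a word $v\in\Gamma$ with $\mathrm{mem}(v)=\mu$.

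*Proof.* Give each word of $\Sigma^m$ a uniform priority in $[0,1]$ and a uniform label in $[M]$, all independently. Put a word in $\Gamma$ if its priority is strictly smaller than that of every other word within distance $2e$. Let $\mathrm{mem}$ be the label. The distance condition holds by construction.

Fix a box and a value $\mu$. For each word $v$, the event that $v\in\Gamma$ and $\mathrm{mem}(v)=\mu$ has probability $1/(MV)$. This event depends only on the random choices in the ball of radius $2e$ about $v$.

A ball of radius $4e$ has at most $V^2$ words. We can therefore greedily choose at least $2^f/V^2$ words of the box at pairwise distance greater than $4e$. Their balls of radius $2e$ are disjoint, so their events are independent. The probability that none of these events occurs is at most $\exp(-2^f/(MV^3))$.

There are at most $M|\Sigma|^{2m}$ pairs consisting of a box and a value. By (1) and the union bound, some outcome succeeds for all of them. ∎

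## 4. The writer

### 4.1 Configurations

Fix the constants
$$q=2^{15},\qquad L=2q^6,\qquad b=3L.$$
Then $b<2^{93}$ and $Lb<K$.

A *configuration* consists of:

- a *base word* $z\in\{0,1\}^n$;
- disjoint nonempty *cells* $U_1,\dots,U_m\subseteq[n]$, each of size at most $b$, listed in order of their least elements;
- a *threshold* $a_i\in\{1,2,3\}$ for each cell.

A configuration is *valid* at a given moment if:

- **(V1)** every written position $p$ holds the bit $z_p$;
- **(V2)** every unwritten position lies in a cell;
- **(V3)** each cell $U_i$ has at least $a_i$ unwritten positions.

Alice works in stages, each beginning with a valid configuration. The first configuration has $z=0^n$, the $n$ singletons as cells, and all thresholds equal to $1$.

For a configuration with $m$ cells, put
$$s=\lceil m/L\rceil,\qquad u=2q^3s,\qquad f=(q-1)s,\qquad e=14s.$$
The configuration and its stage are *terminal* if $s=1$. In a nonterminal configuration we have $m>L$, so
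$$q^6s\le m\le Ls.\tag{2}$$
In that case $f\le u<m$ and $2e\le m$.

We use two fixed subdivisions.

**Batches.** Divide the list of cells into $s$ consecutive *batches*, each containing at most $L$ cells.

**Segments.** Divide $[b]$ into $2q$ intervals of equal length, called *segments*. The *rank* of a position in a cell is its index in the increasing enumeration of that cell. For a set $P$ of two segments, let $U_i[P]$ be the set of positions of $U_i$ whose ranks lie in those segments. Then $|U_i[P]|\le b/q$. There are $\binom{2q}{2}<2q^2$ choices of $P$.

### 4.2 Symbols and codes

Let $\Sigma$ consist of the integers $0,1,\dots,b$ together with the subsets of $[b]$ of size $1$, $2$ or $3$. Integers and sets count as different symbols. We have $|\Sigma|\le b^3$.

We identify a subset of a cell with its set of ranks. For a word $y\in\{0,1\}^n$, define
$$D_i(y)=\{p\in U_i:y_p\ne z_p\},$$
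and
$$
\mathrm{obs}(y)_i=
\begin{cases}
\text{the set }D_i(y)&\text{if }|D_i(y)|=a_i,\\
\text{the integer }|D_i(y)|&\text{otherwise.}
\end{cases}
$$
Anyone who knows the configuration can compute $\mathrm{obs}(y)\in\Sigma^m$ from $y$. Changing one bit of $y$ changes at most one symbol of $\mathrm{obs}(y)$.

A *message* is a pair $(P,\Lambda)$, where $P$ is a set of two segments and $\Lambda\subseteq[s]$. The number of messages is $M=\binom{2q}{2}2^s\le b^s$.

We check (1) for each $m>L$. Using (2) and the bound $\sum_{j\le r}\binom mj\le(3m/r)^r$ for $1\le r\le m$, we get
$$V\le\left(\frac{3m|\Sigma|}{28s}\right)^{28s}\le b^{112s}.$$
Also,
$$\ln\!\big(M|\Sigma|^{2m}\big)\le(s+6Ls)\ln b\le b^{3s}.$$
The right side of (1) is therefore at most
$$b^{340s}<2^{31620s}<2^{32767s}=2^f.$$

For every $m>L$, fix in advance a code $\Gamma_m$ and a map $\mathrm{mem}$ from $\Gamma_m$ to messages, as given by Lemma 3.

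### 4.3 One stage

All choices left open below are made by a fixed deterministic rule.

**Step 1: write.** Let $F_i$ be the set of the last $a_i$ positions of $U_i$ in the order $\sigma$. By (V3), these positions are unwritten when the stage begins.

When a position $p\in U_i$ arrives, Alice writes $z_p\oplus1$ if $p\in F_i$, and $z_p$ otherwise. She can do this online, because $p\in F_i$ exactly when $U_i$ has at most $a_i$ unwritten positions, counting $p$.

Call $U_i$ *open* while it has at least $a_i$ unwritten positions, and *closed* afterwards. All written positions of an open cell agree with $z$.

In a terminal stage, Alice continues until the array is full. In a nonterminal stage, she stops as soon as exactly $u$ cells are open. This moment exists: initially all $m>u$ cells are open, each write closes at most one cell, and every cell would eventually close.

Steps 2 and 3 take place at that moment and write nothing.

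**Step 2: choose a codeword.** Let $r_i$ be the number of unwritten positions of $U_i$. If $r_i\le a_i$, then Alice knows $F_i$: it consists of those $r_i$ positions and the $a_i-r_i$ most recently written positions of the cell.

Assign symbols to the cells by the following table, whose cases are exhaustive and disjoint.

| State of $U_i$ | Default symbol | Alternative symbol |
|---|---|---|
| $r_i<a_i$ (closed) | the set $F_i$ | none |
| $r_i=a_i\le2$ | the set $F_i$ | $0$ |
| $r_i=2$ and $a_i=1$ | $2$ | $0$ |
| $r_i\ge3$ | the smaller element of $\{1,2,3\}\setminus\{a_i\}$ | the larger element |

No integer symbol offered for $U_i$ equals $a_i$ or exceeds $r_i$.

Call a batch *live* if it contains a cell with $r_i\ge1$ whose default symbol is a set. Let $\Lambda\subseteq[s]$ be the set of live batches. In each live batch, choose one such cell as its *witness*.

Call an open cell *$P$-flexible* if $r_i\ge3$ or if all its unwritten positions lie in $U_i[P]$. Every open cell is $P$-flexible for some $P$, since two segments can cover any two ranks. By averaging, Alice can choose $P$ so that at least $u/(2q^2)=qs$ cells are $P$-flexible.

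There are at most $s$ witnesses, so she can select $f=(q-1)s$ cells that are $P$-flexible and are not witnesses. She allows both symbols in the selected cells and only the default symbol in all other cells. This defines an $f$-box. By Lemma 3, she can choose a word $v$ in this box with
$$v\in\Gamma_m,\qquad \mathrm{mem}(v)=(P,\Lambda).$$

**Step 3: form the next configuration.** For each batch $j$, let $X_j$ be the union of the sets $F_i$ over the cells of that batch for which $v_i$ is a set. The next base word $z'$ is $z$ flipped on $X_1\cup\dots\cup X_s$.

The next cells are of three kinds.

- **(a)** Each $U_i$ with $v_i\in\{1,2,3\}$ remains a cell, now with threshold $v_i$.
- **(b)** Each $X_j$ with $j\in\Lambda$ becomes a cell with threshold $1$.
- **(c)** The cells with $v_i=0$ are divided, in order, into groups of $q$, the last group possibly being smaller. For each group, the union of its sets $U_i[P]$ becomes a cell with threshold $1$.

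We call cells of kind (a) *kept*, and cells of kinds (b) and (c) *new*. Note that $z'=z$ on every $U_i$ for which $v_i$ is an integer.

**Lemma 4.** The next configuration is valid, and it is determined by the current configuration and $v$. It has at most $2s$ new cells, and its total number $m'$ of cells satisfies
$$1\le m'\le3q^3s<m.\tag{3}$$

*Proof.* Step 3 uses only the current configuration, the symbols of $v$, and $\mathrm{mem}(v)$. So the current configuration and $v$ determine the next configuration.

The next cells are disjoint, because each current cell contributes to at most one of them. Their sizes are at most $b$, because $|X_j|\le3L=b$ and a cell of kind (c) has size at most $q\cdot b/q$.

*(V1).* Suppose a written position lies in some $F_i$. Then $U_i$ is closed, so $v_i=F_i$, and both the written bit and $z'$ differ from $z$ there. At every other written position, both the written bit and $z'$ agree with $z$.

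*(V2).* Let $p\in U_i$ be unwritten.

- If $v_i$ is a set, then it is the default symbol and $1\le r_i\le a_i$. Hence $p\in F_i$ and the batch of $U_i$ is live, so $p$ lies in a cell of kind (b).
- If $v_i=0$, then $U_i$ is $P$-flexible and $r_i\le2$. Hence $p\in U_i[P]$, so $p$ lies in a cell of kind (c).
- Otherwise $U_i$ is kept.

*(V3).* A kept cell has $r_i\ge v_i$. A cell of kind (b) contains an unwritten position of its witness, because witnesses receive their default symbols. A cell of kind (c) contains all the unwritten positions of at least one open cell. In particular, all the next cells are nonempty.

There are at most $s$ cells of kind (b), at most $\lceil f/q\rceil\le s$ cells of kind (c), and at most $u$ kept cells. Thus $m'\le u+2s\le3q^3s$, which is less than $m$ by (2). Unwritten positions remain, so (V2) gives $m'\ge1$. ∎

By Lemma 4, Alice eventually reaches a terminal stage and fills the array. This defines the online writer $w(\sigma)$.

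## 5. Decoding

Fix $\sigma$, and let $w=w(\sigma)$ be the finished word. We show that, in every nonterminal stage, $\mathrm{obs}(w)$ is close to the codeword that Alice chose. The first lemma bounds the combined effect of all later stages on one cell.

**Lemma 5.** In every stage, $|D_i(w)|\le3$ for every cell $U_i$.

*Proof.* We use backward induction on the stages. In the terminal stage, $D_i(w)=F_i$. In any other stage there are three cases.

- If $v_i$ is a set, then every position of $U_i\setminus F_i$ has been written by the end of the stage and agrees with $z$. Thus $D_i(w)\subseteq F_i$.
- If $v_i=0$, then at the end of the stage the cell is open and has at most two unwritten positions. Only those positions can belong to $D_i(w)$.
- If $U_i$ is kept, then it is a cell of the next stage and $z'=z$ on it. The induction hypothesis applies. ∎

Call a cell *irregular* in a stage if $|D_i(w)|\ne a_i$. The terminal stage has no irregular cells.

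**Lemma 6.** In a nonterminal stage:

1. at most $6s$ of the cells that are not kept have $\mathrm{obs}(w)_i\ne v_i$;
2. at most $u+6s$ cells are irregular.

*Proof.* Call a position $p$ *stray* if it lies in a new cell of the next configuration and $w_p\ne z'_p$. There are at most $2s$ new cells. By Lemma 5 applied to the next stage, there are at most $6s$ stray positions.

Suppose that $U_i$ is not kept and contains no stray position. We claim that $w=z'$ on $U_i$. By (V1) and (V2) for the next configuration, any position where $w$ and $z'$ differ lies in one of the next cells. The kept cells are disjoint from $U_i$, so such a position in $U_i$ would be stray. This proves the claim.

It follows that $D_i(w)=F_i$ if $v_i$ is a set, and that $D_i(w)=\varnothing$ if $v_i=0$. In both cases $\mathrm{obs}(w)_i=v_i$. This proves part 1.

In particular, a closed cell with no stray position has $D_i(w)=F_i$ and is not irregular. There are $u$ open cells, which proves part 2. ∎

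**Lemma 7.** In a nonterminal stage, $\mathrm{obs}(w)$ and $v$ differ in at most $13s$ coordinates.

*Proof.* By Lemma 6(1), the cells that are not kept contribute at most $6s$ differences.

Let $U_i$ be kept. Then $z'=z$ on $U_i$, and its next threshold is $v_i$. If it is not irregular in the next stage, then $|D_i(w)|=v_i\ne a_i$, so $\mathrm{obs}(w)_i=v_i$. It therefore suffices to show that the next stage has at most $7s$ irregular cells.

If the next stage is terminal, it has none. Otherwise, let $s'$ be its size parameter. By (2) and (3),
$$s'\le m'/q^6\le3s/q^3.$$
By Lemma 6(2), its number of irregular cells is at most
$$(2q^3+6)s'\le6s+18s/q^3\le7s.\qquad∎$$

**Proof of Theorem 2.** Fix $k\in[n]$. Consider the first configuration in Alice's run with $s\le k$. It exists because the terminal configuration has $s=1$. Define $J_k(\sigma)$ to be the union of its cells. Then
$$|J_k(\sigma)|\le mb\le Lsb\le Kk.$$

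If this is the initial configuration, then $J_k(\sigma)=[n]$ and properties 1 and 2 hold.

Otherwise, it was formed at the end of a stage with $s>k$. At that moment there were $u>k$ open cells, and hence more than $k$ unwritten positions. The configuration is therefore determined by $\sigma_1,\dots,\sigma_{n-k}$. By (V2), its cells contain the last $k$ positions. This proves properties 1 and 2.

For property 3, let $y$ be within distance $k$ of $w$. The decoder reconstructs Alice's configurations in order, starting from the fixed initial one.

Suppose it knows the current configuration and that $s>k$. This stage is nonterminal, so Lemma 7 gives
$$\mathrm{dist}(\mathrm{obs}(y),v)\le13s+k\le14s=e.$$
Distinct words of $\Gamma_m$ have distance greater than $2e$. Thus $v$ is the unique codeword within distance $e$ of $\mathrm{obs}(y)$. The decoder finds $v$ and, by Lemma 4, obtains the next configuration.

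When it reaches $s\le k$, the decoder outputs the union of the cells and the restriction of the base word to the complement of that union. By (V1) and (V2), this restriction agrees with $w$. ∎

## 6. Consequences

### Average cost, entropy and larger alphabets

Section 3 of [GKS] studies three variants of the game.

- It asks whether the *expected* size of Bob's list must be $n^{\Omega(1)}$ when the order and the last bit are uniformly random. This question was left open.
- It gives a protocol in which the conditional entropy of $\sigma_n$, given Bob's word, is $O(\log\log n)$.
- It gives protocols over larger alphabets, with cost $O(\log n)$ for three symbols and roughly the $j$-fold iterated logarithm for $2j+1$ symbols.

**Corollary 8.** There is a protocol with expected cost at most $K$ and conditional entropy at most $184$ bits. Over every alphabet with at least two symbols, the minimum cost is at most $K$.

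*Proof.* The first two bounds follow from the worst-case bound in Theorem 1. Over a larger alphabet, Alice uses only $0$ and $1$, and Bob replaces any other symbol by $0$. ∎

### Szegedy's problem on $(c,1,n)$ strategies

A *$(c,1,n)$ strategy* is a protocol of cost at most $c$, together with a rule by which Alice would choose the last bit. Whenever the last bit follows that rule, Bob must output $\sigma_n$ alone. Problem 1 of [S] asks for the value, or an estimate, of the least such $c$ as a function of $n$. This function is also bounded.

**Corollary 9.** A $(2^{195},1,n)$ strategy exists for every $n$.

*Proof.* Put $k=2^{11}$. If $n<k$, Alice writes zeros, and her rule for the last bit is to write $1$. Bob outputs the position of the $1$ if there is one, and $[n]$ otherwise.

Now let $n\ge k$. For each $m$ with $k\le m\le Kk=2^{195}$, apply Lemma 3 with $\Sigma=\{0,1\}$, $e=M=1$ and $f=k$. Here $V\le m^2$, so the right side of (1) is at most $2m^7\le2^{1366}<2^k$. Fix the resulting codes.

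Alice follows the writer of Theorem 2 for $n-k$ steps. She then knows $J=J_k(\sigma)$. The possible completions of the array, restricted to $J$, form a $k$-box. She chooses a codeword $x$ in this box and writes the remaining bits according to $x$. Her rule for the last bit is to disagree with $x$.

The final word $y$ differs from $w(\sigma)$ only in the last $k$ positions, so Bob recovers $J$. The restriction $y|_J$ is within distance one of $x$, so he also recovers $x$. If $y|_J\ne x$, he outputs the unique position where they differ, which is $\sigma_n$. Otherwise he outputs $J$. ∎

### An evasive subset of the cube with bounded components

Huang [H] proved that every set of more than $2^{n-1}$ vertices of the cube induces a subgraph of maximum degree at least $\sqrt n$. On any such set, computing parity requires $n$ queries, as the adversary argument in [D] shows. That query lower bound alone forces no growth in the degree.

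**Corollary 10.** For every $n\ge2$ there is a set $W\subseteq\{0,1\}^n$ such that:

- every decision tree that computes parity correctly on $W$ has depth at least $n$;
- every connected component of the subgraph induced by $W$ lies in a subcube of dimension at most $2K$.

*Proof.* For each $\sigma$, put into $W$ both $w(\sigma)$ and the word obtained from it by flipping position $\sigma_n$.

Answer the queries of a decision tree using the online writer. If the tree stops before reading every position, extend its query order to an ordering $\sigma$. The two words associated with $\sigma$ reach the same leaf and have different parities. This proves the first claim.

Let $Q(\sigma)$ be the subcube of words that agree with $w(\sigma)$ outside $J_2(\sigma)$. It has dimension at most $2K$ and contains both words associated with $\sigma$.

Suppose $y,y'\in W$ are equal or adjacent, and are associated with $\sigma$ and $\sigma'$ respectively. Then $y$ is within distance two of both $w(\sigma)$ and $w(\sigma')$. Property 3 of Theorem 2, applied to $\mathrm{Dec}_2(y)$, gives $Q(\sigma)=Q(\sigma')$. Hence each component lies in one such subcube. ∎

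## 7. What remains

We have not optimized $K$, and the earlier protocols give smaller lists when $n$ is moderate. The value of $\sup_n C(n)$ remains undetermined: it lies between $3$ and $2^{184}$. Our codes come from the probabilistic method, and we make no claim that the strategies run in polynomial time.
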